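# A short proof of exponential mixing for piecewise cone hyperbolic contact flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baladi and Liverani proved exponential decay of correlations for ergodic piecewise cone hyperbolic contact flows in dimension three, under transversality and complexity conditions. We give a short proof of their theorem under the same hypotheses. The dynamical estimates use only plane curves carrying densities of bounded variation. No stable or unstable foliation, true or approximate, is constructed.

## 1. Introduction

### 1.1. The theorem

Let $M$ be a compact three-manifold with a $C^2$ contact form $\alpha$. Let $T_t$ be a measurable flow on a closed set $X_0\subset M$ which is the Reeb flow of $\alpha$. Thus $T_t$ preserves $\alpha$, its generator spans $\ker d\alpha$, and $\alpha$ equals $1$ on the generator. Let $\mu$ be the invariant volume $|\alpha\wedge d\alpha|$ on $X_0$, normalised to mass one. The hypotheses of [BL, §1.2] are as follows.

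**(H1) Flow boxes.** There are finitely many $C^2$ surfaces $O_i$, uniformly transverse to the flow, with union $\Sigma$. Up to a null set, $O_i$ is a finite disjoint union of open sets $O_{ij}$, each bounded by finitely many compact $C^1$ arcs. On $O_{ij}$, the first return time $\tau_{ij}$ and the first return map $P=P_{ij}:O_{ij}\to O_j$ extend to a neighbourhood of the closure, as a positive $C^2$ function and a $C^2$ diffeomorphism. The boxes $\{T_tq:q\in O_{ij},\ 0\le t<\tau_{ij}(q)\}$ are disjoint and fill $X_0$ up to a null set. On each box the flow extends to a $C^2$ flow near the closure.

**(H2) Cones.** The closure of each box carries continuous fields of stable and unstable cones. These are closed double cones over a disc and do not contain the flow direction. The backward flow preserves the stable cones and uniformly expands their vectors. The forward flow does the same for the unstable cones.

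**(H3) Transversality.** The stable cone field is continuous across boxes, and the arcs bounding the sets $P_{ij}(O_{ij})$ are transverse to it. As in [BL], this is a condition on the Poincaré map, so the cones are projected to $\Sigma$ along the flow. Equivalently, it concerns the lateral sides of the boxes (see the footnote to [BDL, Remark 1.5]).

**(H4) Complexity.** Let $D^b_n$ and $D^e_n$ be the intersection multiplicities of the closures of the domains and of the images, respectively, of the branches $P_{i_{n-1}i_n}\circ\dots\circ P_{i_0i_1}$. Both grow subexponentially in $n$.

**Theorem** ([BL, Theorem 1.1]). *Assume (H1)–(H4) and that $T_t$ is ergodic for $\mu$. For every $\xi>0$ there are $C_\xi,\sigma_\xi>0$ such that, for all $\psi_1,\psi_2\in C^\xi(M)$ and $t\ge0$,*
$$
\Big|\int\psi_1\,(\psi_2\circ T_t)\,d\mu-\int\psi_1\,d\mu\int\psi_2\,d\mu\Big|\le C_\xi\|\psi_1\|_{C^\xi}\|\psi_2\|_{C^\xi}\,e^{-\sigma_\xi t}.
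$$

### 1.2. Previous work

For smooth Anosov flows, exponential mixing is due to Dolgopyat [Do] when the foliations are $C^1$ and not jointly integrable, to Liverani [Li] for contact flows, and to Tsujii and Zhang [TZ] for mixing $C^\infty$ flows in dimension three.

With discontinuities the invariant foliations are only measurable. The 85-page proof in [BL] adapts the anisotropic Sobolev spaces of [BG] to the flow and studies the resolvent of the generator. It uses mollifiers and stable averages to reduce to a cancellation estimate. That estimate requires the construction of approximate unstable foliations and a study of their holonomies.

Baladi, Demers and Liverani [BDL] treated finite horizon Sinai billiard flows, which have unbounded derivatives and are not covered here. Their norms are defined by integration along curves, but they again use the resolvent, mollifiers and approximate foliations. The recent survey [DL2] presents the same route. I know of no shorter proof of the theorem. The twisted operator estimates in [BE] and [CF] concern expanding maps and smooth partially hyperbolic endomorphisms, and do not apply.

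### 1.3. What is new

The contribution is the proof. We work with the return map, twisted by the return time at frequency $b$, and make three observations.

1. If the variation of a density on a curve is measured after removing the phase $b\int\alpha$, the classical one-dimensional Lasota–Yorke inequality holds uniformly in $b$ (Lemma 2).
2. Moving a curve a distance $d$ along *straight vertical lines* commutes with the dynamics up to a phase error $O(|b|d^2)$ (Lemma 3). So curves can be moved much further than a wavelength $1/|b|$. This replaces the approximate foliations.
3. The pieces of the image of a curve are disjoint and have bounded curvature. This alone makes them parallel enough for one integration by parts (Proposition 7). It replaces the regularity theory of holonomies.

The cancellation estimate is proved in the same norm as the Lasota–Yorke inequality, so the two combine in one line. The unstable cones and the bound on $D^b_n$ are never used.

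Several ideas are borrowed. Lemma 2 follows [LY]. Our three norms are a bounded variation version of those of Demers and Liverani [DL1]. Weighted curves are complex versions of the standard pairs of Chernov and Dolgopyat (compare [Es]), and removing the phase reflects the prequantum viewpoint of [FT]. Detecting cancellation in $L^2$ goes back to [Do, Li], and the Laplace transform formula to [Po]. From [BL] we take the use of volume invariance to show that curves do not cluster, and the use of the group structure of the eigenvalues.

Apart from textbook analysis and the mean ergodic theorem, we quote two results.

* **Hennion's theorem** [He]. Let $L$ be a bounded operator on a Banach space, and let $|\cdot|$ be a continuous norm for which the unit ball is totally bounded. Suppose that $|L^nu|\le C|u|$ and $\|L^nu\|\le C\theta^n\|u\|+C|u|$ for all $n$ and $u$, with $\theta<1$. Then the essential spectral radius of $L$ is at most $\theta$.
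* **The analytic Fredholm theorem** [DZ, Theorem C.8]. If a holomorphic family of Fredholm operators on a connected open subset of $\mathbb C$ is invertible at one point, then its inverse is meromorphic.

## 2. A planar model

We reverse time, pass to a power of the return map, and choose coordinates.

**Lemma 1.** *There are a square $Q\subset\mathbb R^2$, finitely many disjoint open sets $Z$ with union $\Omega$, an injective map $F:\Omega\to\overline\Omega\subset\operatorname{int}Q$, a function $R$ on $\Omega$ with $\inf R>0$, and real functions $p,h$ on $\mathbb R^2$ with the properties below. Put*
$$\tau=R+h\circ F-h,\qquad \mathcal S=\bigcup\partial Z,\qquad dm=p_y\,dx\,dy\ \text{ on }Q.$$

* **(M1)** *We have $h\in C^2_c$ and $p,p_y\in C^1_c$, and $1\le p_y\le2$ on $Q$. On each $Z$, the maps $F,R,\tau$ are restrictions of maps on $\mathbb R^2$ with finite $C^2$ norm.*
* **(M2)** *$F^*(p\,dx)=p\,dx+d\tau$. In particular $F$ preserves $m$, and $|\det DF|\le2$.*
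* **(M3)** *$DF$ preserves the cone $\{|v_y|\le|v_x|\}$, and on this cone it multiplies $|v_x|$ by at least $\Lambda$.*
* **(M4)** *There are $d_0,\kappa\in(0,1)$ and an integer $k_0$ with $6(k_0+1)\le\Lambda$ such that, in every disc of radius $2d_0$, the set $\mathcal S$ is covered by at most $k_0$ graphs $x=\beta(y)$ with $\beta:\mathbb R\to\mathbb R$ and $\operatorname{Lip}\beta\le\kappa$.*
* **(M5)** *Let $S_t$ be the suspension flow over $F$ on $Y=\{(q,z):q\in\Omega,\ 0\le z<R(q)\}$. There is a map $\pi:Y\to X_0$ with $\pi S_t=T_{-t}\pi$ a.e. which sends $dm\,dz$ to a multiple of $\mu$. It is $C^1$ with bounded derivative outside a compact set $\mathcal D\supset\partial Y$ contained in finitely many Lipschitz surfaces.*

*Proof.* **The inverse return map.** The flow is invertible and preserves volume, so the sets $A=P_{ij}(O_{ij})$ are disjoint and fill $\Sigma$ up to a null set. On $A$ put $G=P_{ij}^{-1}$ and $r=\tau_{ij}\circ G$. Let $\lambda=-\alpha|_\Sigma$. Differentiating $Gq=T_{-r(q)}q$ and applying $\alpha$ gives
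$$G^*\lambda=\lambda+dr.\tag{1}$$
Since $\Sigma$ is transverse to $\ker d\alpha$, the form $d\lambda$ is a $C^1$ area form. It is invariant by (1), so $|\det DG^n|$ is bounded uniformly in $n$.

An *$n$-cylinder* is a set $A_0\cap G^{-1}A_1\cap\dots\cap G^{-(n-1)}A_{n-1}$. These sets are the images of the branches of $P^n$, so a point lies in the closures of at most $D^e_n$ of them. Near the closure of an $n$-cylinder, each $G^k$ with $k\le n$ extends to a $C^2$ local diffeomorphism. Statements about $DG^k$ below refer to these branches, at points of the closed cylinders.

**Strictly invariant cones.** Let $K$ be the projection of the stable cone field to $T\Sigma$ along the flow. By (H2) and (H3), $K$ is a continuous field of proper closed cones, $DG\,K\subset K$, and $DG^n$ expands the vectors of $K$ at a uniform exponential rate. Let $K_\eta$ be $K$ widened by the angle $\eta$.

For a linear map $E$ between Euclidean planes and unit vectors $v,v'$,
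$$|\sin\angle(Ev,Ev')|=\frac{|\det E|}{|Ev|\,|Ev'|}\,|\sin\angle(v,v')|.$$
Choose $n_0$ so that $DG^{n_0}$ expands $K$ by a sufficiently large factor. By continuity and this formula, for all small $\eta$ the map $DG^{n_0}$ expands $K_\eta$ by at least $2$ and sends it into $K_{\eta/2}$. The first $n_0$ iterates distort angles boundedly. Hence $DG^kK_\eta\subset K_{C\eta}$ for every $k\ge0$, with $C$ independent of $\eta$. Using (H3), fix $\eta$ so small that $K_{C\eta}$ is a proper cone transverse to the arcs of every $\partial A$.

**Charts.** Around any point of $\overline A$ there is a coordinate disc in which
$$K_{\eta/2}\subset\{|v_y|\le|v_x|\}\subset K_\eta,\qquad d\lambda=\varpi\,dy\wedge dx,\quad 1<\varpi<2.$$
Indeed, a linear change of coordinates achieves this strictly at the centre, and we then shrink the disc. Inside it, take a small parallelogram about the centre with sides transverse to $K_\eta$. Finitely many such parallelograms cover $\overline A$. Taking successive differences, we divide $A$, up to a null set, into finitely many open *cells*. Each cell is relatively compact in one disc.

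Do this for every $A$, and translate the discs so that they are disjoint and interior to a square $Q$. After shrinking the discs slightly, extend $\varpi$ to a $C^1$ function $\mathbb R^2\to[1,2]$. Let $p(x,y)=\int_0^y\varpi(x,y')\,dy'$, cut off smoothly outside $Q$. On each disc $p\,dx-\lambda$ is a closed $C^1$ form, so it equals $dh$ with $h\in C^2$. Cut $h$ off outside a neighbourhood of the cells.

**The power.** Let $N$ be a multiple of $n_0$. Put $F=G^N$, $r_k=\sum_{j<k}r\circ G^j$ and $R=r_N$. The sets $Z$ are the intersections of an $N$-cylinder, a cell, and the $F$-preimage of a cell. Then (M1) holds, (1) gives (M2), and (M3) holds with $\Lambda=c\,2^{N/n_0}$, where $c>0$ is independent of $N$.

A point of $\partial Z$ lies on a side of a parallelogram, or is mapped to such a side by $G^N$, or is mapped to an arc of some $\partial A$ by some $G^k$ with $0\le k\le N$. By our choice of cones, the preimage of that side or arc has its tangent outside $K_\eta$ at this point. Locally, it therefore lies in a graph $x=\beta(y)$ with $\operatorname{Lip}\beta<1$.

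Each $Z$ involves $O(N)$ such preimages, and each point lies in $O(D^e_N)$ of the sets $\overline Z$. So every point has a neighbourhood in which $\mathcal S$ is covered by $k_0=O(ND^e_N)$ graphs. By (H4) we can fix $N$ with $6(k_0+1)\le\Lambda$. Compactness then provides $d_0$ and $\kappa$, proving (M4).

Finally, put $\pi(q,z)=T_{-z}q$. Each layer $r_k(q)<z<r_{k+1}(q)$, $0\le k<N$, is mapped onto $X_0$ up to a null set, with $dm\,dz$ going to $|\alpha\wedge d\alpha|$. On the part of a layer above one $Z$, the map $\pi$ is $C^1$ with bounded derivative. This proves (M5). ∎

## 3. Weighted curves

Let $\zeta=a+ib$ with $|a|\le1$. From now on, $C$ and the constants in $O(\cdot)$ depend only on the model, and **not on $\zeta$**. For bounded Borel functions $u$ vanishing outside $Q$, put
$$U_\zeta u=1_\Omega\,e^{-\zeta\tau}\,u\circ F,\qquad L=e^{-|a|\bar\tau}U_\zeta,\qquad\bar\tau=\sup_\Omega|\tau|.$$
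The weight of $L$ is $\chi e^{-ib\tau}$, where $0<\chi\le1$ and $\chi$ is $C$-Lipschitz on each $Z$.

A *weighted curve* is a triple $\nu=(I,\gamma,\rho)$ such that:

* $I$ is an open interval in the projection of $Q$ to the $x$-axis;
* $\gamma:I\to\mathbb R$ is $C^2$, with $|\gamma'|\le1$ and $|\gamma''|\le B$, for a constant $B$ fixed below;
* $\rho:I\to\mathbb C$ has bounded variation.

Let $\Theta_\gamma$ be a primitive of $p(x,\gamma(x))$, and let $\varphi=\rho\,e^{ib\Theta_\gamma}$, extended by zero outside $I$. Define the action, the *mass* and the *variation* of $\nu$ by
$$\nu(u)=\int_I\rho(x)\,u(x,\gamma(x))\,dx,\qquad|\nu|=\int_I|\rho|\,dx,\qquad V(\nu)=\operatorname{Var}_{\mathbb R}\varphi.$$
A *family* is a finite collection of weighted curves. For a family, these three quantities are defined by summation.

The variation counts the jumps at the ends of $I$. Hence $\sup|\rho|\le V(\nu)$ and $|\nu|\le CV(\nu)$, and restriction to a subinterval does not increase $V$. We will use
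$$\operatorname{Var}(g\varphi)\le\sup|g|\,\operatorname{Var}\varphi+\int|g'\varphi|.\tag{2}$$
In particular, if $\tilde\nu=(I,\tilde\gamma,\rho)$ with $|\tilde\gamma-\gamma|\le d$, then
$$V(\tilde\nu)\le V(\nu)+C|b|d\,|\nu|.\tag{3}$$

**Images.** Suppose that the graph of $\gamma$ over $I'\subset I$ lies in one $Z$. Write $q=(x,\gamma(x))$ and $c(x)=F(q)$, and let $X(x)$ be the first coordinate of $c(x)$. By (M3), $|X'|\ge\Lambda$, and $c$ traces a graph $\gamma_1$ over $X(I')$ with $|\gamma_1'|\le1$. Moreover
$$|\gamma_1''\circ X|=\frac{|\det(c',c'')|}{|X'|^3}\le\frac{|\det DF|}{\Lambda^3}|\gamma''|+C_0\le\tfrac12|\gamma''|+C_0,$$
where $C_0$ depends only on $F$. We fix $B=2C_0+1$, so that $|\gamma_1''|\le B$.

The *image* of $\nu|_{I'}$ is the weighted curve $(X(I'),\gamma_1,\rho_1)$, where
$$\rho_1(X(x))=\varphi(x)\,e^{-ib(\Theta_\gamma(x)+\tau(q))}\,\frac{\chi(q)}{|X'(x)|}.\tag{4}$$
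Its action on $u$ is $\nu|_{I'}(Lu)$.

By (M2), $\Theta_{\gamma_1}(X(x))-\Theta_\gamma(x)-\tau(q)$ is constant. So, up to a constant of modulus one, the new $\varphi$ is the old one multiplied by $\chi/|X'|$ and reparametrised. This factor is at most $1/\Lambda$ and has derivative $O(1)$. By (2), the image has
$$\text{mass}\le\big|\nu|_{I'}\big|,\qquad\text{variation}\le\Lambda^{-1}V(\nu|_{I'})+C\big|\nu|_{I'}\big|.\tag{5}$$

**Cutting.** Let $0\le d\le d_0$. Divide $I$ into the least number of equal intervals $J$ of length at most $d_0$. The strip $|y-\gamma(x)|\le d$ over $J$ lies in a disc of radius $2d_0$.

For each of the at most $k_0$ functions $\beta$ belonging to that disc, delete from $J$ the set $\{|x-\beta(\gamma(x))|\le d\}$. This set is an interval of length $O(d)$, because $x-\beta(\gamma(x))$ increases at rate at least $1-\kappa$. At most $k_0+1$ intervals remain in $J$. Over each of them the strip misses $\mathcal S$, so it either lies in one $Z$ or misses $\Omega$. In the first case we call the interval *$d$-good*.

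**Lemma 2 (growth).** *The family $\nu_1$ of images of the restrictions of $\nu$ to its $d$-good intervals satisfies*
$$|\nu_1|\le|\nu|,\qquad V(\nu_1)\le\tfrac12V(\nu)+C|\nu|.\tag{6}$$

*Proof.* We have
$$\operatorname{Var}_{\mathbb R}(1_J\varphi)\le\operatorname{Var}_J\varphi+2\sup_J|\varphi|\le3\operatorname{Var}_J\varphi+\frac2{|J|}\int_J|\varphi|.$$
If $I$ is divided at all, then $|J|\ge d_0/2$. So after the first cut the total variation is at most $3V(\nu)+4|\nu|/d_0$. Passing to the good intervals multiplies this by at most $k_0+1$. Now use (5) and $\Lambda\ge6(k_0+1)$. ∎

Write $L_*\nu$ for the family obtained with $d=0$. Then $\nu(L^nu)=(L_*^n\nu)(u)$, and
$$|L_*^n\nu|\le|\nu|,\qquad V(L_*^n\nu)\le2^{-n}V(\nu)+C|\nu|.\tag{7}$$

For $0<d\le d_0$, a *$d$-pair* $(\nu,\tilde\nu)$ consists of weighted curves $(I,\gamma,\rho)$ and $(I,\tilde\gamma,\rho)$ with the same density and with $|\gamma-\tilde\gamma|\le d$. We use the same term for two families matched in this way curve by curve. Put
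$$H_d(\nu)=V(\nu)+\big(|b|d+d^{-1/2}\big)|\nu|.$$

**Lemma 3 (sliding).** *After decreasing $d_0$ if necessary, the following holds. For every $d$-pair $(\nu,\tilde\nu)$ there are a $(d/2)$-pair $(\nu_1,\tilde\nu_1)$, with $\nu_1$ satisfying (6), and a family $\omega$, such that*
$$(\nu-\tilde\nu)(Lu)=(\nu_1-\tilde\nu_1)(u)+\omega(u)\quad\text{for all }u,$$
$$|\omega|\le Cd\,H_d(\nu),\qquad V(\omega)\le CH_d(\nu).$$

*Proof.* It suffices to treat a single pair of curves. Write $H=H_d(\nu)$. By (3), $V(\tilde\nu)\le CH$.

**The decomposition.** Cut $I$ as above. This produces $O(1)$ intervals. The restrictions of $\nu$ and $-\tilde\nu$ to the deleted intervals have mass $O(dV(\nu))$ and variation $O(H)$. By (7), so do their images under $L_*$, which we put into $\omega$. Intervals whose strip misses $\Omega$ contribute nothing.

Over a good interval $I'$, both curves lie in the same $Z$. Let $(X(I'),\gamma_1,\rho_1)$ and $(\tilde X(I'),\tilde\gamma_1,\tilde\rho_1)$ be their images. These have variation $O(H)$ and densities bounded by $V(\nu)$.

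Let $I_1=X(I')\cap\tilde X(I')$. Since $|X-\tilde X|\le Cd$, the parts of the images outside $I_1$ are at most four arcs of length $O(d)$. We put them into $\omega$, with their signs. Then we put
$$(I_1,\gamma_1,\rho_1)\text{ into }\nu_1,\qquad(I_1,\tilde\gamma_1,\rho_1)\text{ into }\tilde\nu_1,\qquad(I_1,\tilde\gamma_1,\rho_1-\tilde\rho_1)\text{ into }\omega.$$
The stated identity holds. The family $\nu_1$ satisfies (6) by Lemma 2, and $V(\omega)\le CH$ by (3). It remains to prove that $|\gamma_1-\tilde\gamma_1|\le d/2$ on $I_1$ and that $\int_{I_1}|\rho_1-\tilde\rho_1|\le CdH$.

**The distance.** Let $x_1=X(x)=\tilde X(\tilde x)\in I_1$. Put $q=(x,\gamma(x))$, $\tilde q=(\tilde x,\tilde\gamma(\tilde x))$ and $\Delta=\tilde\gamma-\gamma$. Since $|X(\tilde x)-X(x)|=|X(\tilde x)-\tilde X(\tilde x)|\le Cd$, we have $|\tilde q-q|\le Cd$. Taylor's formula gives
$$\tilde q-q=(\tilde x-x)(1,\gamma'(x))+(0,\Delta(\tilde x))+O(d^2),$$
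$$DF(q)(\tilde q-q)=\big(0,\ \tilde\gamma_1(x_1)-\gamma_1(x_1)\big)+O(d^2).\tag{8}$$
Taking the determinant with $DF(q)(1,\gamma'(x))$, we find
$$X'(x)\big(\tilde\gamma_1(x_1)-\gamma_1(x_1)\big)=\Delta(\tilde x)\det DF(q)+O(d^2).$$
Hence $|\tilde\gamma_1-\gamma_1|\le d/3+O(d^2)$. The implied constant does not depend on $d_0$, so this is at most $d/2$ once $d_0$ is small.

**The phase.** Evaluate (M2) at $q$ on the vector $\tilde q-q$. By (8), the left side is $O(d^2)$. Up to $O(d^2)$, the right side is $\Theta_\gamma(\tilde x)-\Theta_\gamma(x)+\tau(\tilde q)-\tau(q)$. Therefore
$$\Theta_\gamma(\tilde x)+\tau(\tilde q)=\Theta_\gamma(x)+\tau(q)+O(d^2).\tag{9}$$

**The density.** Both curves carry the density $\varphi e^{-ib\Theta_\gamma}$. So $\tilde\rho_1(x_1)$ is given by (4) with $\tilde x,\tilde q,\tilde X$ in place of $x,q,X$, and with the same $\varphi$ and $\Theta_\gamma$. Also $|X'(x)-\tilde X'(\tilde x)|\le C(d+\sup|\Delta'|)$. With (9), this gives
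$$|\rho_1(x_1)-\tilde\rho_1(x_1)|\le\operatorname{Var}_{[x-Cd,\,x+Cd]}\varphi+C|\varphi(x)|\big(|b|d^2+d+\sup|\Delta'|\big).$$
We have $|\Delta|\le d$ and $|\Delta''|\le2B$ on $I$. The mean value theorem on subintervals of length $\min(|I|,\sqrt d)$ gives $\sup|\Delta'|\le C(\sqrt d+d/|I|)$. Integrating, and using $|X'|\le C$ and $|\nu|\le|I|V(\nu)$, we obtain
$$\int_{I_1}|\rho_1-\tilde\rho_1|\le CdV(\nu)+C\big(|b|d^2+\sqrt d\big)|\nu|=CdH.\qquad∎$$

## 4. Norms

Fix $s=1/100$, and put $\langle\nu\rangle=|\nu|^{1-s}V(\nu)^s$. Define
$$\|u\|_{\rm w}=\sup\frac{|\nu(u)|}{V(\nu)},\qquad\|u\|_\parallel=\sup\frac{|\nu(u)|}{\langle\nu\rangle},\qquad\|u\|_\perp=\sup\frac{|(\nu-\tilde\nu)(u)|}{d^{1-s}H_d(\nu)},$$
and $\|u\|=\|u\|_\parallel+\|u\|_\perp$. The suprema run over weighted curves of nonzero mass and, in the last case, over all $d$-pairs with $0<d\le d_0$.

The resulting inequalities extend to families by summation, with Hölder's inequality for the second. Directly from the definitions,
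$$\|u\|_{\rm w}\le C\|u\|_\parallel,\qquad\|u\|_\parallel\le C\sup|u|,\qquad\|u\|_\perp\le\operatorname{Lip}u.\tag{10}$$

These norms depend on $b$. By (2), each is equivalent to its version for $b=0$, within a factor $C(1+|b|)$. Let $\mathcal B$ be the completion of $\{u:\|u\|<\infty\}$, modulo elements of norm zero. As a topological vector space it does not depend on $b$. The functionals $\nu$ extend to $\mathcal B$, where the norms are given by the same formulas. In particular, $\|\cdot\|_{\rm w}$ is a norm on $\mathcal B$.

**Lemma 4.** *For all $n\ge0$ we have $\|L^nu\|_{\rm w}\le C\|u\|_{\rm w}$, and*
$$\|L^nu\|_\perp\le C2^{-n/3}\|u\|_\perp+C\|u\|_\parallel,\tag{11}$$
$$\|L^nu\|\le C2^{-sn/2}\|u\|+C\|u\|_{\rm w}.\tag{12}$$

*Proof.* The first claim follows from (7). Next, (7) shows that $\langle L_*^n\nu\rangle\le C2^{-sn}\langle\nu\rangle$ if $2^{-n}V(\nu)\ge|\nu|$, and that $V(L^n_*\nu)\le C|\nu|\le C\langle\nu\rangle$ otherwise. Hence
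$$\|L^nu\|_\parallel\le C2^{-sn}\|u\|_\parallel+C\|u\|_{\rm w}\le C\|u\|_\parallel.\tag{13}$$

Now apply Lemma 3 repeatedly to a $d$-pair $(\nu,\tilde\nu)$. We obtain $\delta_k$-pairs $(\nu_k,\tilde\nu_k)$, with $\delta_k=2^{-k}d$, and families $\omega_k$ such that
$$(\nu-\tilde\nu)(L^nu)=(\nu_n-\tilde\nu_n)(u)+\sum_{k<n}\omega_k(L^{n-1-k}u),\qquad\langle\omega_k\rangle\le C\delta_k^{1-s}H_{\delta_k}(\nu_k).$$
By (6), $|\nu_k|\le|\nu|$ and $V(\nu_k)\le CV(\nu)$. So $H_{\delta_k}(\nu_k)\le C2^{k/2}H_d(\nu)$, and
$$\delta_k^{1-s}H_{\delta_k}(\nu_k)\le C2^{-k/3}d^{1-s}H_d(\nu).$$
Summing over $k$ and using (13) gives (11).

For (12), apply (11) with $\lceil n/2\rceil$ steps to $L^{\lfloor n/2\rfloor}u$, and then use (11) and (13). ∎

**Discretisation.** Let $0<\ell\le1$, and divide the $x$-axis into intervals $J$ of length $\ell$. Write $2J$ for the closed concentric interval of length $2\ell$. Given a family $\nu$, form a family $\nu^\ell$ as follows. For each curve $(I,\gamma,\rho)$ of $\nu$ and each $J$ with $2J\subset I$, take the *segment* $(J,\gamma,c\,e^{-ib\Theta_\gamma})$, where $c$ is the mean of $\varphi$ on $J$.

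Then $|\nu^\ell|\le|\nu|$ and $V(\nu^\ell)\le2|\nu|/\ell$. Subtracting densities on each original curve represents $\nu-\nu^\ell$ as a family of mass $O(\ell V(\nu))$ and variation $O(V(\nu)/\ell)$. Therefore
$$|\nu(u)-\nu^\ell(u)|\le C\ell^{1-2s}V(\nu)\,\|u\|.\tag{14}$$

**Lemma 5.** *The unit ball of $\mathcal B$ is totally bounded for $\|\cdot\|_{\rm w}$.*

*Proof.* We may take $b=0$. Let $V(\nu)\le1$, and replace $\nu$ by $\nu^\ell$. Segments that miss $Q$ contribute nothing. By the Arzelà–Ascoli theorem, each of the others is within distance $d$ of a graph from a finite list depending only on $\ell$ and $d$. Moving the segments onto these graphs changes $\nu^\ell(u)$ by at most $Cd^{1-s}(\ell^{-1}+d^{-1/2})\|u\|$.

Given $\eta>0$, choose first $\ell$ and then $d$ small. We obtain
$$\|u\|_{\rm w}\le\eta\|u\|+C_\eta\max_j|\nu_j(u)|,$$
where the $\nu_j$ are the finitely many listed graphs with density $1$. The lemma follows. ∎

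## 5. Cancellation at high frequency

We first show that the image of a curve gives little mass to a set of small area.

**Lemma 6.** *Let $\nu=(I,\gamma,\rho)$ have $V(\nu)\le1$. Let $0\le g\le1$ vanish outside $Q$, with $\operatorname{Lip}g\le2^{n/3}$ and $\int g\,dm\le\varepsilon\le d_0^{4/3}$. Then*
$$\int_I|\rho(x)|\,(U_0^ng)(x,\gamma(x))\,dx\le C\varepsilon^{1/4}.$$

*Proof.* We use the norms for $\zeta=0$. Since $|\rho|=|\varphi|$, the translates $\nu_t=(I,\gamma+t,|\rho|)$ have variation at most $1$. By (10) and (11), $\|U_0^ng\|_\perp\le C$. Hence $|(\nu_0-\nu_t)(U_0^ng)|\le C\delta^{1/3}$ for $0\le t\le\delta\le d_0$.

Average over $t\in[0,\delta]$. Using $|\rho|\le1$ and the invariance of $m$, we get
$$\nu_0(U_0^ng)\le C\delta^{1/3}+\delta^{-1}\int U_0^ng\,dm\le C\delta^{1/3}+\varepsilon/\delta.$$
Take $\delta=\varepsilon^{3/4}$. ∎

**Proposition 7.** *If $|b|$ is large and $n\ge2\log_2|b|$, then $\|L^nu\|_{\rm w}\le C|b|^{-1/208}\|u\|$.*

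*Proof.* Set
$$\varepsilon=|b|^{-1/13},\qquad\ell=\varepsilon^4,\qquad d=\varepsilon^7,$$
so that $|b|\ell^3=1/\varepsilon$, $\ell^2/d=\varepsilon$ and $|b|d=\varepsilon^{-6}$. Let $\|u\|\le1$, and let $\nu$ be a single weighted curve with $V(\nu)\le1$. We must show that $|(L_*^n\nu)(u)|\le C\varepsilon^{1/16}$.

By (7), the family $L_*^n\nu$ has mass and variation $O(1)$. Its graphs are pairwise disjoint, because $F$ is injective. By (14), we may replace it by $\nu'=(L_*^n\nu)^\ell$, at a cost $O(\ell^{1-2s})$.

Index the segments of $\nu'$ by $i$. Segment $i$ has graph $\gamma_i$, density $c_ie^{-ib\Theta_i}$ and mass $w_i=\ell|c_i|$, and $\sum w_i\le C$. Let $y_i$ be its height at the midpoint of its interval.

**Step 1: disjoint curves are almost parallel.** Let $i,j$ be segments over the same interval $J$, with midpoint $x_0$, and suppose that $\Delta_0=y_j-y_i>0$. By disjointness, $\Delta=\gamma_j-\gamma_i$ is positive on $2J$. As in Glaeser's inequality [Gl], we use
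$$0<\Delta(x_0\pm\ell)\le\Delta_0\pm\ell\Delta'(x_0)+B\ell^2$$
to get $\ell|\Delta'(x_0)|\le\Delta_0+B\ell^2$. Consequently, on $J$,
$$\ell|\Delta'|\le\Delta_0+2B\ell^2,\qquad|\Delta-\Delta_0|\le\tfrac12\Delta_0+B\ell^2.\tag{15}$$

Call two segments over the same $J$ *near* if $|y_i-y_j|\le4B\ell^2$. Every segment is near itself. By (15), near segments stay within $7B\ell^2$ of each other.

If $i,j$ are not near, then $\Delta_0/4\le\Delta\le2\Delta_0$ and $|\Delta'|\le2\Delta_0/\ell$ on $J$. By (M1), the phase $\Phi=\Theta_j-\Theta_i$ then satisfies
$$\Phi'=\int_{\gamma_i}^{\gamma_j}p_y\,dy\ge\Delta_0/4,\qquad|\Phi''|\le C(\Delta+|\Delta'|)\le C\Delta_0/\ell.$$
One integration by parts gives
$$\frac1\ell\Big|\int_Je^{ib\Phi}dx\Big|\le\frac1{|b|\ell}\Big(\frac2{\inf\Phi'}+\int_J\frac{|\Phi''|}{\Phi'^2}\,dx\Big)\le\frac C{|b|\ell\Delta_0}\le C\varepsilon.\tag{16}$$

**Step 2: merging.** Put two segments in the same *group* if they have the same $J$ and the same value of $\lfloor y_i/d\rfloor$. There are $O(1/(\ell d))$ groups. By (15), the segments of a group stay within $2d$ of each other.

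Move all the segments of each group onto one of them, keeping their densities. Since $H_{2d}(\nu')\le C\varepsilon^{-6}$, the definition of $\|u\|_\perp$ shows that this changes $\nu'(u)$ by at most
$$Cd^{1-s}\varepsilon^{-6}=C\varepsilon^{1-7s}.$$
Now add the densities within each group. We obtain a family $\nu''$ with one curve for each group $\mathcal G$, carrying the density
$$\rho_{\mathcal G}=\sum_{i\in\mathcal G}c_ie^{-ib\Theta_i}.$$
By (3), $V(\nu'')\le C\varepsilon^{-6}$.

**Step 3: the merged family has small mass.** Let $W_{\mathcal G}=\sum_{i\in\mathcal G}w_i$. Let $W^*_{\mathcal G}$ be the maximum, over $i\in\mathcal G$, of the total mass of the segments of $\mathcal G$ near $i$. Expanding the square and using (16),
$$\Big(\int_J|\rho_{\mathcal G}|\Big)^2\le\ell\int_J|\rho_{\mathcal G}|^2\le C\varepsilon W_{\mathcal G}^2+W_{\mathcal G}W_{\mathcal G}^*.$$
Take square roots, sum over the groups, and apply the Cauchy–Schwarz inequality:
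$$|\nu''|\le C\varepsilon^{1/2}+C\Big(\sum_{\mathcal G}W^*_{\mathcal G}\Big)^{1/2}.\tag{17}$$

The segments counted in $W_{\mathcal G}^*$ lie in a strip over $J$ of height $14B\ell^2$ about one graph. Let $E$ be the union of these strips, one for each group, and let
$$g=\max\big(0,\ 1-\ell^{-2}\operatorname{dist}(\cdot,E)\big).$$
For large $|b|$ this function vanishes outside $Q$. Moreover
$$\int g\,dm\le\frac{C\ell^3}{\ell d}=C\varepsilon,\qquad\operatorname{Lip}g\le|b|^{8/13}\le2^{n/3}.$$

Each $w_i$ is at most the mass of the corresponding arc of $L_*^n\nu$. Since $\chi\le1$, this is at most the mass that $|\rho|\,dx$ gives to the preimage of the arc under $F^n$. These preimages are disjoint, and $g=1$ on $E$. So Lemma 6 gives
$$\sum_{\mathcal G}W_{\mathcal G}^*\le\int_I|\rho|\,(U_0^ng)(x,\gamma(x))\,dx\le C\varepsilon^{1/4}.$$
By (17), $|\nu''|\le C\varepsilon^{1/8}$. Therefore
$$|\nu''(u)|\le\langle\nu''\rangle\le C\varepsilon^{(1-s)/8-6s}\le C\varepsilon^{1/16}.$$
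The errors from discretising and merging are also $O(\varepsilon^{1/16})$. ∎

**Corollary 8.** *There are $a_0,b_0>0$ such that $(1-U_\zeta)^{-1}$ is a meromorphic family of operators on $\mathcal B$ in the strip $|a|<a_0$. In this strip,*
$$\sum_{k\ge0}\|U_\zeta^k\|\le C|b|\qquad\text{for }|b|\ge b_0,\tag{18}$$
*in the norm associated with $b$.*

*Proof.* Choose $a_0\in(0,1)$ with $e^{a_0\bar\tau}\le2^{1/1000}$. Let $|b|$ be large and $n=\lceil2\log_2|b|\rceil$. By (12) and Proposition 7,
$$\|L^{2n}u\|\le C2^{-sn/2}\|L^nu\|+C\|L^nu\|_{\rm w}\le C|b|^{-1/208}\|u\|.$$
Thus $\|U_\zeta^{2n}\|\le C|b|^{1/250-1/208}\le1/2$. Also $\|U_\zeta^k\|\le C|b|^{1/250}$ for $k<2n$. This proves (18).

By Lemmas 4 and 5 and Hennion's theorem, for every $\zeta$ in the strip the essential spectral radius of $U_\zeta$ is at most $2^{1/1000-s/2}<1$. So $1-U_\zeta$ is Fredholm.

The operators $U_\zeta$ are locally uniformly bounded on $\mathcal B$, and $\zeta\mapsto\nu(U_\zeta u)$ is entire for every family $\nu$ and every bounded $u$. The norm is a supremum of such functionals, so Cauchy's estimates show that $\zeta\mapsto U_\zeta$ is holomorphic in operator norm. By (18), $1-U_\zeta$ is invertible at some point. The analytic Fredholm theorem completes the proof. ∎

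## 6. Proof of the theorem

By Corollary 8, we can choose $\sigma\in(0,a_0)$ so that the poles of $(1-U_\zeta)^{-1}$ with $|a|\le\sigma$ form a finite subset $i\mathcal P$ of the imaginary axis. For bounded functions $f,g$ on $Y$, put
$$\Gamma_{f,g}(t)=\int_Yf\cdot(g\circ S_t)\,dm\,dz,\qquad c_b(f,g)=\lim_{T\to\infty}\frac1T\int_0^Te^{-ibt}\,\Gamma_{f,g}(t)\,dt.$$
The limit exists by the mean ergodic theorem.

**Step 1: smooth observables.** Let $f,g\in C^4(\mathbb R^3)$ be supported in the interior of $Y$. We claim that, for $t\ge0$,
$$\Gamma_{f,g}(t)=\sum_{b\in\mathcal P}c_b(f,g)e^{ibt}+O\big(e^{-\sigma t}\|f\|_{C^4}\|g\|_{C^4}\big).\tag{19}$$

Let $R_n=\sum_{k<n}R\circ F^k$, and for $t\in\mathbb R$ put
$$\Gamma(t)=\sum_{n\ge0}\int f(q,z)\,g\big(F^nq,\ z+t-R_n(q)\big)\,dm\,dz.$$
For each $(q,z,t)$, at most one integrand is nonzero. The function $\Gamma$ is bounded and continuous, vanishes for $t\le-\sup R$, and equals $\Gamma_{f,g}$ for $t\ge0$.

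Put $g_\zeta(q)=\int e^{\zeta(h(q)-z)}g(q,z)\,dz$, and define $f_\zeta$ in the same way. Since $\tau=R+h\circ F-h$, Fubini's theorem gives, for $a>0$,
$$\hat\Gamma(\zeta):=\int_{\mathbb R}e^{-\zeta t}\,\Gamma(t)\,dt=\sum_{n\ge0}\int f_{-\zeta}\,U_\zeta^ng_\zeta\,dm.$$

The map $\zeta\mapsto g_\zeta\in C^1$ is entire. Three integrations by parts in $z$ give $\|g_\zeta\|_{C^1}\le C(1+|b|)^{-2}\|g\|_{C^4}$ for $|a|\le1$, and likewise for $f$. By (10), $\|g_\zeta\|\le C\|g_\zeta\|_{C^1}$. Integrating along horizontal lines shows that
$$\Big|\int f_{-\zeta}\,u\,dm\Big|\le C(1+|b|)\,\|f_{-\zeta}\|_{C^1}\|u\|,$$
so this pairing extends to $u\in\mathcal B$.

By (18), for $0<a<a_0$ and $|b|\ge b_0$,
$$\hat\Gamma(\zeta)=\int f_{-\zeta}\,(1-U_\zeta)^{-1}g_\zeta\,dm.$$
This formula continues $\hat\Gamma$ meromorphically to $|a|<a_0$. The bounds above give
$$|\hat\Gamma(\zeta)|\le C(1+|b|)^{-2}\|f\|_{C^4}\|g\|_{C^4},$$
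both on the line $a=-\sigma$ and in the region $|a|\le\sigma$, $|b|\ge b_0$.

Since $\Gamma$ is bounded, $a\hat\Gamma(a+ib)$ stays bounded as $a\downarrow0$. So the poles of $\hat\Gamma$ on the imaginary axis are simple. Invert the Laplace transform on the line $a=\sigma$ and move the contour to $a=-\sigma$. This gives (19) with the residues as coefficients. Averaging against $e^{-ibt}$ identifies them with $c_b(f,g)$.

**Step 2: Hölder observables.** We may assume that $\xi<1$ and $\|\psi_1\|_{C^\xi}=\|\psi_2\|_{C^\xi}=1$. Let $f=\psi_2\circ\pi$ and $g=\psi_1\circ\pi$. By (M5), $\Gamma_{f,g}(t)$ is a fixed multiple of $\int\psi_1\,(\psi_2\circ T_t)\,d\mu$.

Let $0<\eta\le1$. Set $f$ and $g$ equal to zero outside $Y$ and within distance $2\eta$ of $\mathcal D$. Then convolve them with a smooth probability density supported in a ball of radius $\eta$. The resulting functions $f^\eta,g^\eta$ are supported in the interior of $Y$, are bounded by $1$, and have $C^4$ norm $O(\eta^{-4})$.

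The $3\eta$-neighbourhood of $\mathcal D$ has volume $O(\eta)$. So, by (M5), $f^\eta$ and $g^\eta$ differ from $f$ and $g$ by $O(\eta^\xi)$ in $L^1$. The correlations therefore change by $O(\eta^\xi)$, uniformly in $t$, and so do the averages $c_b$.

Apply (19) to $f^\eta,g^\eta$ with $\eta=e^{-\sigma t/(8+\xi)}$. With $\sigma_\xi=\sigma\xi/(8+\xi)$, we obtain
$$\int\psi_1\,(\psi_2\circ T_t)\,d\mu=\sum_{b\in\mathcal P}e^{ibt}\int\psi_1\,\Pi_b\psi_2\,d\mu+O(e^{-\sigma_\xi t}).\tag{20}$$
Here $\Pi_b$ is the orthogonal projection of $L^2(\mu)$ onto $\{\phi:\phi\circ T_t=e^{ibt}\phi\text{ for all }t\}$. The coefficients have been identified by the mean ergodic theorem.

**Step 3: ergodicity.** Average (20) against $e^{-ibt}$. Since Hölder functions are dense in $L^2(\mu)$, we find that $\Pi_b=0$ for $b\notin\mathcal P$. So the flow has only finitely many eigenvalues.

By ergodicity, an eigenfunction $\phi$ with eigenvalue $b$ has constant modulus. Hence $\phi^k$ is an eigenfunction with eigenvalue $kb$ for every $k\ge1$. This forces $b=0$. Finally, ergodicity gives $\Pi_0\psi_2=\int\psi_2\,d\mu$, and (20) becomes the statement of the theorem. ∎
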